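\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\sC{{\mathfrak C}}
\def\sM{{\mathfrak M}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\bB{{\mathbf B}}
\def\bR{{\mathbf R}}
\def\half{{\frac{1}{2}}}
\def\ran{{\rm ran\,}}
\def\cran{{\rm \overline{ran}\,}}
\def\dom{{\rm dom\,}}
\def\mul{{\rm mul\,}}
\def\uphar{{\upharpoonright\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Shorting and inversion of linear relations]
{Shorting and inversion of nonnegative selfadjoint linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arlinski\u{\i}'s theorem on the existence and properties of the shorting of a nonnegative selfadjoint linear relation to an arbitrary subspace. Inversion turns shorting into the restriction of a closed form, and every assertion of the theorem is read off from this restriction. Neither block operator matrices nor Kre\u{\i}n's theorem for bounded operators is used. The method also applies to parallel addition and to arithmetic--harmonic means.
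\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\cH$ is a complex Hilbert space, $\cL$ is a subspace (always closed) of $\cH$, and $P_\cL$ is the orthogonal projection onto $\cL$. We write $\bR^+(\cH)$ for the set of nonnegative selfadjoint linear relations in $\cH$, and $\bB^+(\cH)$ for the bounded, everywhere defined operators among them. The symbols $\dom A$, $\ran A$, $\ker A$, $\mul A$ stand for the domain, range, kernel and multivalued part of a relation $A$, and $A\uphar\cL:=A\cap(\cL\times\cH)$. The Cayley transform is the involution
\[
\sC(A):=\{\{f+f',f-f'\}:\{f,f'\}\in A\}=-I+2(I+A)^{-1}.
\]

For $A\in\bR^+(\cH)$ put
\[
\Xi(A,\cL):=\{B\in\bR^+(\cH): B\le A,\ \ran B\subseteq\cL\},
\]
where relations are ordered by their closed forms. Kre\u{\i}n \cite{Kr} proved that for bounded $A$ this set has a greatest element $A_\cL$, now known as the shorted operator; see also \cite{AT}. Arlinski\u{\i} \cite[Theorem 3.1]{Arl} extended the result to all $A\in\bR^+(\cH)$. He also described the inverse and the Cayley transform of $A_\cL$, and determined when $A_\cL$ is zero, single-valued, or bounded. That theorem is the subject of this note.

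The proof in \cite{Arl} works with the block matrix of $\sC(A)$. It uses the positivity criterion for operator matrices, the parametrization of selfadjoint block contractions, Kre\u{\i}n's formulas for the bounded shorted operator, and an expression for the form of a relation in terms of its Cayley transform. Contino, Maestripieri and Marcantognini \cite{CMM} gave another proof of existence, and obtained a matrix formula for $A_\cL$ when $\dom A$ is invariant under $P_\cL$.

Our proof rests on one formula. With quadratic forms set equal to $+\infty$ outside their domains, we \emph{define} $A_\cL$ by
\begin{equation}\label{def}
(A_\cL)^{-1}[g]=\begin{cases}A^{-1}[g],& g\in\cL,\\ +\infty,& g\notin\cL.\end{cases}
\end{equation}
Since inversion reverses the order, the two conditions defining $\Xi(A,\cL)$ merge into the single inequality $B\le A_\cL$. The Cayley transform formula holds because adding $\|g\|^2$ to a form commutes with restricting it. The only tools are square roots and the representation theorem for closed forms, which the statement already requires, together with the Riesz and closed graph theorems. Kre\u{\i}n's existence theorem comes out as a special case.

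The ingredients are known. Formula \eqref{def} is in substance one of the conclusions of \cite[Theorem 3.1]{Arl}, reached there after the matrix computations. For invertible matrices it says that the inverse of a Schur complement is a block of the inverse \cite{Zhang}. The calculus of extended-valued forms and their inverses was applied to parallel sums by Kosaki \cite{Ko}; see also \cite[Section 2.1]{HK}. What this note adds is the observation that, once \eqref{def} is taken as the starting point, the whole theorem follows without the matrix theory.

Section \ref{prel} fixes the conventions and proves the one lemma we need. The main theorem is proved in Section \ref{short}. Sections \ref{par} and \ref{means} play no part in that proof; they derive further results of \cite{Arl} by the same method.

\section{Nonnegative selfadjoint linear relations and their inverses}\label{prel}
Let $A\in\bR^+(\cH)$, and let $A_o$ be its operator part, acting in $\cH\ominus\mul A$. The square root of $A$ is the selfadjoint relation $A^\half=A_o^\half\oplus(\{0\}\times\mul A)$. The form of $A$ is
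\[
A[f]:=\|A_o^\half f\|^2\ \text{ for } f\in\cD[A]:=\dom A^\half,\qquad A[f]:=+\infty\ \text{ otherwise},
\]
and $A\le B$ means that $A[f]\le B[f]$ for all $f\in\cH$. In particular, $A\in\bB^+(\cH)$ if and only if $A\le cI$ for some $c>0$. For $c>0$ and $d\ge0$ one has $(cA+dI)[f]=cA[f]+d\|f\|^2$.

A nonnegative form $\mathfrak a$ is closed if its domain is complete in the norm $(\mathfrak a[f]+\|f\|^2)^\half$. The \emph{representation theorem} states that $A\mapsto A[\cdot]$ is a bijection of $\bR^+(\cH)$ onto the set of closed nonnegative forms in $\cH$, densely defined or not. This is the result of \cite[Section VI.2]{Ka}, applied in the closure of the domain of the form.

Splitting $\cH$ into $\ker A$, $\mul A$ and the orthogonal complement of their sum, on which $A$ is an injective operator, one sees that $A^{-1}\in\bR^+(\cH)$ and $(A^{-1})^\half=(A^\half)^{-1}$. Hence, with $\min\emptyset=+\infty$,
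\begin{equation}\label{min}
\begin{aligned}
A[f]&=\min\{\|f'\|^2:\{f,f'\}\in A^\half\},\\
A^{-1}[g]&=\min\{\|u\|^2:\{u,g\}\in A^\half\}.
\end{aligned}
\end{equation}
From this and from $\ker A^\half=\ker A$ we get
\begin{equation}\label{dict}
\begin{gathered}
\ran A^\half=\{g:A^{-1}[g]<\infty\},\qquad \mul A=\{g:A^{-1}[g]=0\},\\
\cran A^\half=\cran A=(\ker A)^\perp.
\end{gathered}
\end{equation}

The next lemma is known, see \cite[Lemma 2]{Ko} and \cite{HSSW}. We include its proof, which is the usual Riesz argument for membership in the range of an adjoint.

\begin{lemma}\label{inv}
Let $A,B\in\bR^+(\cH)$, $g\in\cH$ and $0\le c<\infty$. Then
\begin{equation}\label{dual}
A^{-1}[g]\le c\iff |(f,g)|^2\le cA[f]\ \text{ for all } f\in\cD[A].
\end{equation}
Consequently, $A\le B$ if and only if $B^{-1}\le A^{-1}$.
\end{lemma}
\begin{proof}
If $\{u,g\}\in A^\half$ and $\|u\|^2\le c$, then $|(f,g)|^2=|(A_o^\half f,u)|^2\le cA[f]$. Conversely, the condition on the right of \eqref{dual} makes $f'\mapsto(f,g)$, $\{f,f'\}\in A^\half$, a well-defined linear functional on $\ran A^\half$ of norm at most $\sqrt c$. So there is $u$ with $\|u\|^2\le c$ and $(f,g)=(f',u)$ for all $\{f,f'\}\in A^\half$. This says that $\{u,g\}\in(A^\half)^*=A^\half$, and \eqref{dual} follows from \eqref{min}.

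If $A\le B$, the condition on the right of \eqref{dual} passes from $A$ to $B$, so $B^{-1}\le A^{-1}$. For the converse apply this to the inverses.
\end{proof}

\section{Shorting of nonnegative selfadjoint linear relations}\label{short}

\begin{theorem}[{\cite[Theorem 3.1]{Arl}}]\label{main}
Let $A\in\bR^+(\cH)$ and let $\cL$ be a subspace of $\cH$. Then $\Xi(A,\cL)$ has a greatest, hence a unique maximal, element $A_\cL$, and $\ker A_\cL\supseteq\cL^\perp$. Furthermore:
\begin{enumerate}
\item $A_\cL\uphar\cL$ is selfadjoint in $\cL$, and the closed form of $(A_\cL\uphar\cL)^{-1}$ is the restriction of the form of $A^{-1}$ to $\ran A^\half\cap\cL$;
\item $\ran(A_\cL)^\half=\ran A^\half\cap\cL$, and $A_\cL$ is the zero operator on $\cH$ exactly when this intersection is $\{0\}$;
\item $A_\cL=\sC\bigl(I-(I-\sC(A))_\cL\bigr)$, where the shorting on the right is that of Kre\u{\i}n;
\item $\mul A_\cL=\mul A\cap\cL$, so $A_\cL$ is an operator exactly when $\mul A\cap\cL=\{0\}$;
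\item $A_\cL\in\bB^+(\cH)$ exactly when $\mul A\cap\cL=\{0\}$ and the linear manifold
\[
\sM:=\{f\in\cD[A]:\{f,g\}\in A^\half\text{ for some }g\in\cL\}
\]
is closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cL$ is closed, the restriction of the closed form $A^{-1}[\cdot]$ to $\ran A^\half\cap\cL$ is closed. By the representation theorem, \eqref{def} therefore defines a relation $A_\cL\in\bR^+(\cH)$.

Let $B\in\bR^+(\cH)$. By Lemma \ref{inv}, $B\le A$ means that $B^{-1}[g]\ge A^{-1}[g]$ for all $g$. By \eqref{dict}, $\ran B\subseteq\cL$ means that $B^{-1}[g]=+\infty$ for $g\notin\cL$. Thus
\[
B\in\Xi(A,\cL)\iff B^{-1}\ge(A_\cL)^{-1}\iff B\le A_\cL.
\]
So $A_\cL$ is the greatest element of $\Xi(A,\cL)$, and $\ker A_\cL=(\ran A_\cL)^\perp\supseteq\cL^\perp$.

(1) The inclusions $\cL^\perp\times\{0\}\subseteq A_\cL\subseteq\cH\times\cL$ show that $A_\cL$ is the orthogonal sum of the zero operator in $\cL^\perp$ and the relation $A_\cL\uphar\cL$ in $\cL$. Adjoints, inverses and square roots are taken summand by summand, so the claim follows from \eqref{def}.

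(2), (4) The form \eqref{def} is finite precisely on $\ran A^\half\cap\cL$ and vanishes precisely on $\mul A\cap\cL$. Apply \eqref{dict} to $A_\cL$.

(3) The operator $K(A):=I-\sC(A)\in\bB^+(\cH)$ sends $f+f'$ to $2f'$ for $\{f,f'\}\in A$. Hence $K(A)^{-1}=\half(I+A^{-1})$, that is,
\begin{equation}\label{K}
K(A)^{-1}[g]=\tfrac12\bigl(\|g\|^2+A^{-1}[g]\bigr),\qquad g\in\cH.
\end{equation}
By \eqref{def}, the forms of $K(A_\cL)^{-1}$ and of $(K(A)_\cL)^{-1}$ both equal \eqref{K} on $\cL$ and $+\infty$ elsewhere. So $K(A_\cL)=K(A)_\cL$, which is the required formula because $\sC$ is an involution. Every element of $\Xi(K(A),\cL)$ is bounded, so $K(A)_\cL$ is Kre\u{\i}n's shorted operator.

(5) The relation $R:=A^\half\cap(\cH\times\cL)$ is closed, with $\dom R=\sM$ and $\mul R=\mul A\cap\cL$. For $c>0$, Lemma \ref{inv}, \eqref{def} and \eqref{min} give
\begin{align*}
A_\cL\le cI&\iff \|g\|^2\le cA^{-1}[g]\ \text{ for all } g\in\cL\\
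&\iff\|g\|^2\le c\|u\|^2\ \text{ for all }\{u,g\}\in R.
\end{align*}
Thus $A_\cL\in\bB^+(\cH)$ if and only if $R$ is an operator bounded on its domain. By the closed graph theorem, a closed operator is bounded if and only if its domain is closed.
\end{proof}

\begin{remark}
The wording of (5) differs from that in \cite{Arl} in two respects. First, \cite{Arl} has $\bB^+(\cH)\setminus\{0\}$ in place of $\bB^+(\cH)$. The stated conditions do not exclude $A_\cL=0$, as $A=0$ shows. By (2), zero is excluded precisely by adding the condition $\ran A^\half\cap\cL\ne\{0\}$.

Second, we have spelled out what the condition ``$A^\half f\in\cL$'' of \cite{Arl} means for multivalued $A$. It cannot be read as $A_o^\half f\in\cL$. Indeed, let $A=I\oplus(\{0\}\times\cH_0)$ in $\cH_0\oplus\cH_0$, and let $\cL$ be the graph of a closed, injective, unbounded operator $G$ in $\cH_0$. Then $\mul A\cap\cL=\{0\}$, and $A_o^\half f\in\cL$ only for $f=0$. But $\sM=\dom G\oplus\{0\}$ is not closed, so $A_\cL$ is unbounded.
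\end{remark}

\section{Parallel addition and limit formulas}\label{par}
For $A,B\in\bR^+(\cH)$ the form sum, the parallel sum and the harmonic mean are defined, as in \cite{Arl,Ko}, by
\[
(A\dot+B)[f]=A[f]+B[f],\quad A:B=(A^{-1}\dot+B^{-1})^{-1},\quad h(A,B)=2(A:B).
\]
We shall use the elementary relations
\begin{equation}\label{res}
\begin{gathered}
(I+A^{-1})^{-1}=I-(I+A)^{-1},\\
\|(I+A+sI)^{-1}-(I+A)^{-1}\|\le s,\qquad s\ge0.
\end{gathered}
\end{equation}
The following proposition contains Corollary 4.4 and Theorems 4.3 and 5.2 of \cite{Arl}. In (2), a norm estimate replaces strong convergence.

\begin{proposition}
Let $A,B\in\bR^+(\cH)$ and $t>0$. Then
\begin{enumerate}
\item $(A:B)_\cL=A_\cL:B=A:B_\cL=A_\cL:B_\cL$;
\item $\|(I+(A:tP_\cL))^{-1}-(I+A_\cL)^{-1}\|\le 1/t$;
\item $\sC(h(A,B))=I-h(I-\sC(A),I-\sC(B))$;
\item $\sC(\half(A\dot+B))=h(I+\sC(A),I+\sC(B))-I$.
\end{enumerate}
\end{proposition}
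\begin{proof}
(1) For each of the four relations, the form of the inverse is $A^{-1}[g]+B^{-1}[g]$ on $\cL$ and $+\infty$ elsewhere.

(2) The form of $(tP_\cL)^{-1}$ is $\|g\|^2/t$ on $\cL$ and $+\infty$ elsewhere. So $(A:tP_\cL)^{-1}=(A_\cL)^{-1}+t^{-1}I$, and \eqref{res} applies.

(3) Averaging \eqref{K} for $A$ and for $B$ gives $h(K(A),K(B))=K(h(A,B))$.

(4) Apply (3) to $A^{-1}$ and $B^{-1}$, and use $\sC(X^{-1})=-\sC(X)$.
\end{proof}

From now on, limits of relations are strong resolvent limits. By \eqref{res} they commute with inversion. We need the monotone convergence theorem \cite{Si,BHSW}: \emph{a nondecreasing sequence $\{C_n\}\subset\bR^+(\cH)$ has a limit $C\in\bR^+(\cH)$, and $C[f]=\sup_nC_n[f]$ for all $f\in\cH$.} It gives Proposition 3.2 and Theorem 3.3 of \cite{Arl} as follows.

\begin{proposition}
Let $A\in\bR^+(\cH)$, and for $\lambda<0$ put
\[
N_A(\lambda):=\bigl(P_\cL(A-\lambda I)^{-1}\uphar\cL\bigr)^{-1}+\lambda I_\cL\in\bR^+(\cL).
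\]
Then
\begin{enumerate}
\item $A_\cL\le A\le((A^{-1})_\cL)^{-1}$;
\item $A_n\searrow A$ implies $(A_n)_\cL\searrow A_\cL$;
\item $N_A(\lambda)\to A_\cL\uphar\cL$ as $\lambda\uparrow0$, and $N_A(\lambda)\to((A^{-1})_\cL\uphar\cL)^{-1}$ as $\lambda\downarrow-\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We know that $A_\cL\le A$ and $(A^{-1})_\cL\le A^{-1}$; invert the latter inequality.

(2) We have $A_n^{-1}[g]\uparrow A^{-1}[g]$ for every $g$, and the operation \eqref{def} preserves this.

(3) By Theorem \ref{main}(1), $N_A(\lambda)-\lambda I_\cL=(A-\lambda I)_\cL\uphar\cL$. So the first limit follows from (2) and \eqref{res}. Next,
\[
N_A(\lambda)=\{\{P_\cL f,P_\cL f'\}:\{f,f'\}\in A,\ f'-\lambda f\in\cL\}.
\]
Hence $N_A(\lambda)^{-1}=N_{A^{-1}}(1/\lambda)$, and the second limit follows from the first.
\end{proof}

\section{Arithmetic--harmonic means}\label{means}
In \cite{Arl} the inequality between the harmonic and arithmetic means is obtained from the bounded case through Cayley transforms. Lemma \ref{inv} gives it directly. The rest of the proof below follows the outline of \cite[Theorem 6.1]{Arl}.

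\begin{theorem}
Let $A,B\in\bR^+(\cH)$, and put
\[
A_0=A,\quad B_0=B,\quad A_{n+1}=\tfrac12(A_n\dot+B_n),\quad B_{n+1}=h(A_n,B_n).
\]
Then $B_n\le B_{n+1}\le A_{n+1}\le A_n$ for $n\ge1$. The limits $A_\infty$, $B_\infty$ exist and satisfy $B_1\le B_\infty\le A_\infty\le A_1$ and
\begin{equation}\label{ah}
\begin{aligned}
A_\infty[f]&=B_\infty[f],&& f\in\cD[A_\infty],\\
A_\infty^{-1}[g]&=B_\infty^{-1}[g],&& g\in\ran B_\infty^\half.
\end{aligned}
\end{equation}
The limits coincide if $A^{-1},B^{-1}\in\bB^+(\cH)$, but may differ in general.
\end{theorem}
\begin{proof}
Let $f\in\cD:=\cD[A_1]$ and $g\in\cD[B_1^{-1}]$. By \eqref{dual} and Cauchy's inequality,
\[
|(f,g)|\le\tfrac12\sqrt{A[f]A^{-1}[g]}+\tfrac12\sqrt{B[f]B^{-1}[g]}\le\sqrt{A_1[f]\,B_1^{-1}[g]}.
\]
Now \eqref{dual}, applied to $B_1^{-1}$, gives $B_1\le A_1$. Likewise $B_n\le A_n$ for all $n\ge1$. Both means of an ordered pair lie between its members, which proves the monotonicity. Also $\cD[A_{n+1}]=\cD[A_n]\cap\cD[B_n]=\cD[A_n]=\cD$ for $n\ge1$.

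Apply the monotone convergence theorem to $\{B_n\}$ and $\{A_n^{-1}\}$. It shows that the limits exist, that $B_\infty[f]=\lim B_n[f]$, and, by Lemma \ref{inv}, that $A_\infty$ is the greatest lower bound of $\{A_n\}_{n\ge1}$. Hence $B_1\le B_\infty\le A_\infty\le A_n$.

For $f\in\cD$, the identity $2A_{n+1}[f]=A_n[f]+B_n[f]$ gives $\lim A_n[f]=B_\infty[f]$. So the forms of $A_\infty$ and $B_\infty$ agree on $\cD$. Let $C\in\bR^+(\cH)$ correspond to the closure of this common restriction. Both forms extend that of $C$; in particular $A_\infty\le C$. Since $\cD[A_n]=\cD$, we also have $C\le A_n$ for all $n\ge1$. Thus $C=A_\infty$, which proves the first line of \eqref{ah}. The second line is the first one for the pair $A^{-1},B^{-1}$, whose iterates are $B_n^{-1},A_n^{-1}$.

If $A^{-1},B^{-1}\in\bB^+(\cH)$, then $\ran B_\infty^\half\supseteq\ran B_1^\half=\cH$, so $A_\infty=B_\infty$ by \eqref{ah}. For $A=\{0\}\times\cH$ and $B=0$ both sequences are constant, and the limits differ when $\cH\ne\{0\}$.
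\end{proof}

For bounded operators the common limit of this iteration is the geometric mean $\#$, see \cite{AMT}. So when $A^{-1},B^{-1}\in\bB^+(\cH)$, the common limit above is $(A^{-1}\#B^{-1})^{-1}$.

\end{document}
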